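# Concentration of eternal forced mean curvature flows via support functions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $f$ be a Morse-Smale function on a flat torus. Smith proved that, for small $\kappa$, the mean curvature flows with forcing term $\kappa^{-1}(1-\kappa^2f)$ which join critical hyperspheres of consecutive indices are non-degenerate and correspond bijectively to gradient lines of $f$. We give a short proof of this theorem. In terms of the support function, the flow is a $C^1$-small perturbation of the product of the gradient flow of $f$ with a linear heat equation, and it can be controlled by one continuity argument and one contraction. No pinching estimates, non-collapsing estimates, blow-up arguments or asymptotic series are required.

## 1 - Introduction.

**1.1 - Forced mean curvature flows.** Let $d\geq1$ and let $T^{d+1}$ be the quotient of $\mathbb R^{d+1}$ by any cocompact lattice. A locally strictly convex, Alexandrov-embedded hypersphere in $T^{d+1}$ lifts to the boundary of a convex body in $\mathbb R^{d+1}$, unique up to lattice translation (c.f. [1]). We call these objects **convex hyperspheres**. They are considered up to reparametrisation, with the topology of smooth convergence.

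Given a smooth, positive function $F$ on $T^{d+1}$, an **eternal forced mean curvature flow** with forcing term $F$ is a smooth family $(e_t)_{t\in\mathbb R}$ of hyperspheres satisfying
$$\langle\partial_te_t,N_t\rangle+H_t-F\circ e_t=0,\tag{1}$$
where $N_t$ is the outward unit normal and $H_t$ is the arithmetic mean of the principal curvatures. The flow is **convex** if every $e_t$ is convex. It is of **bounded type** if the diameters of the lifts are bounded, and it is **non-degenerate** if the linearisation of (1) about it is surjective (see Section 2.1).

These flows are the gradient lines of the functional "area minus weighted volume". In [16], Smith proposes to count hyperspheres of prescribed mean curvature $F$ using the Morse homology of this functional over the following class. Let $k_1\leq\dots\leq k_d$ denote the principal curvatures. A convex hypersphere is **admissible** if, at every point, $k_d\leq\Lambda_Fk_1$ and the inner tangent ball of curvature $\Lambda_Fk_1$ is contained in the convex body. Here $\Lambda_F\geq1+\sqrt2$ is the greater root of
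$$\frac{\Lambda-1}{\Lambda(\Lambda+1)}=\frac{\sup|D^2F|}{\inf F^3},$$
which exists when the right-hand side is small. A flow is admissible if every $e_t$ is. We will only use the fact that $\Lambda_F>2$.

**1.2 - The concentration theorem.** Fix a Morse-Smale function $f$ on $T^{d+1}$. For critical points $p$ and $q$, let $W_{p,q}$ be the space of **gradient lines** from $p$ to $q$, that is, of solutions of $\dot\gamma+\nabla f(\gamma)=0$ with these limits at $-\infty$ and $+\infty$. For small $\kappa>0$, consider the forcing term
$$F_\kappa:=\frac1\kappa(1-\kappa^2f).$$
For each critical point $p$, the round sphere of radius $\kappa$ about $p$ perturbs to a convex hypersphere $\Phi(p)$ of mean curvature $F_\kappa$ (c.f. [17], [14] and Theorem 1.3.4 of [16]). We will reconstruct $\Phi(p)$ in Section 3.2 and characterise it in Section 4.1. Let $\mathcal W_{\Phi(p),\Phi(q)}$ be the space of admissible eternal flows of bounded type with forcing term $F_\kappa$ which converge to $\Phi(p)$ at $-\infty$ and to $\Phi(q)$ at $+\infty$.

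**Theorem 1.2.1, Concentration.**

*For all sufficiently small $\kappa>0$, and for all critical points $p$, $q$ of $f$ with $\operatorname{Index}(p)-\operatorname{Index}(q)=1$, every element of $\mathcal W_{\Phi(p),\Phi(q)}$ is non-degenerate, and there is a canonical diffeomorphism*
$$\hat\Phi:W_{p,q}\rightarrow\mathcal W_{\Phi(p),\Phi(q)}$$
*which intertwines time translations. Furthermore, every convex eternal flow with forcing term $F_\kappa$ from $\Phi(p)$ to $\Phi(q)$ lies in the image of $\hat\Phi$.*

This is Theorem 1.3.5 of [16], the main result of that paper. The last assertion is slightly stronger here, since it assumes convexity in place of admissibility.

**1.3 - Discussion.** The only earlier proof that we know of is that of [16], which builds on [15]. It has two halves. Flows near gradient lines are obtained there by constructing formal solutions to all orders and perturbing them in $\kappa$-dependent Hölder norms. To show that there are no others, admissible flows are first proven to be almost round. This step uses a pinching estimate, an adaptation of Andrews' non-collapsing argument [4], a blow-up argument based on Hamilton's theorem [8], and a Hopf-type theorem. The resulting flows are then matched with the formal solutions, order by order.

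We keep the division into two halves, and shorten both by means of three observations.

First, translations act linearly on support functions, and the mean curvature is an explicit rational function of the Hessian. One rescaling then turns (1) into a decoupled system with a $C^1$-small remainder (Lemma 2.2.1). Both existence and uniqueness follow from a contraction.

Second, we use norms which are Hölder in space but only uniform in time. These are unchanged when time is rescaled, so the singular nature of the limit $\kappa\to0$ has no effect on the estimates (Lemma 2.3.2).

Third, a flow which starts at $\Phi(p)$ is already almost round in the distant past, and it suffices to show that it stays so. The stable modes of its shape are controlled by the past. The only unstable mode is the mean radius, which comparison with round spheres controls in terms of the stable modes (Lemma 4.1.2). This replaces all of the global geometric analysis. The general compactness and separation theorems of [16] are neither used nor reproven.

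Several ingredients come from earlier work. The splitting into centre and shape goes back to Ye [17]. That small bubbles keep their shape while their centres follow a gradient flow was shown by Alikakos & Freire [2] for the volume-preserving flow, where the constraint removes the unstable mode (c.f. also [5], and [7] for the use of little Hölder spaces near spheres). Support functions are a classical tool for convex flows (c.f. [3]). The contraction is the Lyapunov-Perron method, as used by Palmer [10]. Lemma 4.1.1 is the barrier argument of Section 2.1 of [16], Lemma 4.2.1 is a qualitative form of its Lemma 5.3.1, and the normalisation (10) is also taken from there. We prove both lemmas in full. The results quoted without proof are linear Schauder theory and standard facts about convex bodies and finite-dimensional Morse theory.

## 2 - The reduced system.

**2.1 - Support functions.** Let $h:S^d\to\mathbb R$ be the support function of the lift of a convex hypersphere, and denote
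$$B(h):=\operatorname{Hess}(h)+h\operatorname{Id}.$$
The point with outward normal $x$ is $h(x)x+\nabla h(x)$, and the radii of curvature there are the eigenvalues of $B(h)$. Every smooth $h$ with $B(h)>0$ arises in this way (c.f. [11]). Since the normal velocity of a family is $\partial_th$, convex flows are precisely the smooth solutions, with $B(h)>0$, of
$$\partial_th+\frac1d\operatorname{Tr}\big(B(h)^{-1}\big)-F_\kappa(hx+\nabla h)=0.\tag{2}$$
The linearisation of (2) is
$$\mathcal L\varphi:=\partial_t\varphi-\frac1d\operatorname{Tr}\big(B(h)^{-2}B(\varphi)\big)-\langle\nabla F_\kappa,\varphi x+\nabla\varphi\rangle.$$
Let $C^{k,\beta}_{\mathrm{par}}$ denote the parabolic Hölder space of functions on $\mathbb R\times S^d$ with $k+\beta$ bounded derivatives in $x$ and half as many in $t$. Non-degeneracy means that $\mathcal L:C^{k+2,\beta}_{\mathrm{par}}\to C^{k,\beta}_{\mathrm{par}}$ is surjective for all $k\geq0$ and $\beta\in\,]0,1[$. As $\varphi$ is simply the normal variation, passing to another parametrisation, such as the radial graphs of [16], only conjugates this operator.

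**2.2 - Centre and shape.** Throughout, $\kappa$ is small, and $C$ denotes constants depending only on $T^{d+1}$ and $f$. For $i=0,2$, let $\mathfrak h_i$ be the closure of $C^\infty(S^d)$ in $C^{i,1/2}(S^d)$, and let $\|\cdot\|_i$ be its norm. Define
$$\Pi g:=\frac{d+1}{\operatorname{Vol}(S^d)}\int_{S^d}g(x)\,x\,dx\in\mathbb R^{d+1},\qquad\Pi^\perp g:=g-\langle\Pi g,x\rangle,\qquad E_i:=\mathfrak h_i\cap\operatorname{Ker}\Pi.$$
Thus $\Pi\langle z,x\rangle=z$ and $\Pi1=0$. Every support function decomposes uniquely as
$$h=\langle z,x\rangle+\kappa(1+v),\qquad z\in\mathbb R^{d+1},\quad v\in E_2.$$
We call the Steiner point $z$ the **centre** and $v$ the **shape**. Since $B$ vanishes on linear functions, $B(h)=\kappa(\operatorname{Id}+B(v))$. Denote
$$A:=1+\frac1d\Delta,\qquad Q(v):=\frac1d\operatorname{Tr}\big(B(v)^2(\operatorname{Id}+B(v))^{-1}\big),\qquad\xi(v):=x+vx+\nabla v.$$
Then $\frac1d\operatorname{Tr}\big((\operatorname{Id}+B(v))^{-1}\big)=1-Av+Q(v)$, and $A$ maps $E_2$ into $E_0$. Since $\mathfrak h_0$ is a Banach algebra, $Q:\mathfrak h_2\to\mathfrak h_0$ is analytic near $0$, where
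$$\|Q(v)\|_0\leq C\|v\|_2^2,\qquad\|DQ(v)\|\leq C\|v\|_2.\tag{3}$$
From now on, a dot denotes differentiation with respect to the **slow time** $\tau:=\kappa^2t$. After multiplication by $\kappa$, equation (2) becomes
$$\kappa^3\langle\dot z,x\rangle+\kappa^4\dot v-Av+Q(v)+\kappa^2f(z+\kappa\xi(v))=0.\tag{4}$$

**Lemma 2.2.1.**

*With $v=\kappa^{5/3}w$ and $\|w\|_2\leq1$, equation (4) is equivalent to*
$$\dot z+\nabla f(z)=a_\kappa(z,w),\qquad\kappa^4\dot w-Aw=b_\kappa(z,w),\tag{5}$$
*where $a_\kappa$ and $b_\kappa$ are smooth maps from $T^{d+1}\times\{w\in E_2\,|\,\|w\|_2\leq1\}$ into $\mathbb R^{d+1}$ and $E_0$ respectively. These maps and their first derivatives are bounded by $C\kappa^{1/3}$.*

**Proof:** Apply $\kappa^{-3}\Pi$ and $\kappa^{-5/3}\Pi^\perp$ to (4). As $\Pi$ annihilates the constant $f(z)$, this gives (5) with
$$\begin{aligned}a_\kappa&=-\kappa^{-3}\,\Pi Q(v)+\Big[\nabla f(z)-\Pi\int_0^1\big\langle\nabla f(z+r\kappa\xi(v)),\xi(v)\big\rangle\,dr\Big],\\ b_\kappa&=-\kappa^{-5/3}\,\Pi^\perp Q(v)-\kappa^{1/3}\,\Pi^\perp f(z+\kappa\xi(v)).\end{aligned}$$
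By (3), $Q(\kappa^{5/3}w)$ and its derivative in $w$ are $O(\kappa^{10/3})$. Composition with $f$ or $\nabla f$ defines smooth maps of Hölder spaces whose derivatives are bounded on bounded sets. It thus only remains to bound the square bracket. This is a smooth function of $(\kappa,z,v)$ which vanishes for all $z$ when $(\kappa,v)=(0,0)$, because $\xi(0)=x$. It is therefore $O(\kappa)$, as are its first derivatives in $(z,w)$. $\square$

**Remark:** Any exponent in $]3/2,2[$ could be used in place of $5/3$.

**2.3 - Linear estimates.** We use the Schauder estimate for the heat equation in the following form, due to Da Prato & Grisvard [6] (c.f. Section 3 of [13] for manifolds).

**Theorem 2.3.1, Maximal regularity.**

*For $u_0\in\mathfrak h_2$ and $g\in C([0,1],\mathfrak h_0)$, the function $u(s):=e^{sA}u_0+\int_0^se^{(s-r)A}g(r)\,dr$ is the unique solution in $C([0,1],\mathfrak h_2)\cap C^1([0,1],\mathfrak h_0)$ of $\partial_su-Au=g$ with $u(0)=u_0$. It satisfies $\sup\|u\|_2\leq C(\|u_0\|_2+\sup\|g\|_0)$.*

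Write $\bar g$ for the mean of $g$ over $S^d$, and put $g^\circ:=g-\bar g$. Let $C_b$ denote spaces of bounded, continuous functions, with the uniform norm. Solutions of $\kappa^4\dot w-Aw=g$ are understood to be continuous in $E_2$ and $C^1$ in $E_0$.

**Lemma 2.3.2.**

*(1) If $\kappa^4\dot w-Aw=g$ on $]-\infty,\tau_0]$, with $w$ bounded in $E_2$ and $g$ bounded in $E_0$, then $\sup\|w^\circ\|_2\leq C\sup\|g\|_0$, both suprema being taken over this half-line.*

*(2) For $g\in C_b(\mathbb R,E_0)$, this equation has a unique solution $G_\kappa g\in C_b(\mathbb R,E_2)$, and $\|G_\kappa\|\leq C$. If $g$ has limits at $\pm\infty$, then so does $G_\kappa g$.*

**Proof:** The norms are invariant under rescaling of time, so we may suppose that $\kappa=1$. The operator $A$ is the identity on constants, and its other eigenvalues in $E_0$ are at most $-1-2/d$. By the smoothing property of the heat kernel, $\|e^{sA}g^\circ\|_2\leq Ce^{-s}\|g\|_0$ for $s\geq1$. By variation of constants, a solution which is bounded in the past, respectively in the future, satisfies
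$$w^\circ(\tau)=\int_0^\infty e^{sA}g^\circ(\tau-s)\,ds,\qquad\text{respectively}\qquad\bar w(\tau)=-\int_0^\infty e^{-s}\bar g(\tau+s)\,ds.\tag{6}$$
Estimating the first integral by Theorem 2.3.1 for $s\leq1$, and by the exponential decay for $s\geq1$, we obtain
$$\|w^\circ(\tau)\|_2\leq C\sup_{s\geq0}e^{-s/2}\|g(\tau-s)\|_0.\tag{7}$$
This proves the first assertion, as well as uniqueness and the bound in the second. Conversely, by Theorem 2.3.1 and (7), the formulae (6) define a bounded solution for every $g\in C_b(\mathbb R,E_0)$. Applying (6) and (7) to $g-g(\pm\infty)$ shows that limits are preserved. $\square$

**Lemma 2.3.3.**

*Let $h\in C_b(\mathbb R,\mathfrak h_2)\cap C^1_b(\mathbb R,\mathfrak h_0)$ solve (2), with $B(h)$ uniformly positive. Then $h$ is smooth, and all of its derivatives are bounded.*

**Proof:** By interpolation, the spatial derivatives of $h$ of order at most $2$ are uniformly $\frac14$-Hölder in time. By (2), so is $\partial_th$. Difference quotients of $h$ therefore solve uniformly parabolic linear equations with Hölder coefficients. The interior Schauder estimates (c.f. [9]) on the strips $[t-1,t+1]\times S^d$ now give the result by the usual induction. $\square$

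## 3 - Perturbation.

**3.1 - The contraction.** We recall three facts about Morse-Smale functions (c.f. [12], and Lemma 4.2 of [10] for spaces of bounded functions).

1. Every non-constant gradient line $\gamma$ runs from a critical point $p$ to a critical point $q$ of strictly lower index, and $\dot\gamma$ decays exponentially at both ends.
2. For every gradient line, the operator
$$L_\gamma:=\partial_\tau+\operatorname{Hess}(f)(\gamma):C^1_b(\mathbb R,\mathbb R^{d+1})\to C_b(\mathbb R,\mathbb R^{d+1})$$
is surjective, and the dimension of its kernel is the difference of the indices of the end-points.
3. When this difference is $1$, the space $W_{p,q}$ consists of finitely many translation orbits.

Let $\mathcal G$ be the set of gradient lines which either are constant or have index difference $1$. We identify them with their lifts to $\mathbb R^{d+1}$. For $\gamma\in\mathcal G$, the kernel of $L_\gamma$ is $\mathbb R\dot\gamma$. Hence $L_\gamma$ has a unique right inverse $K_\gamma$ taking values in $\{\zeta\,|\int\langle\zeta,\dot\gamma\rangle\,d\tau=0\}$. Since $\mathcal G$ is finite modulo translations,
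$$\|K_\gamma\|\leq C.\tag{8}$$
Furthermore, if $g$ has limits at $\pm\infty$, then so does $\zeta:=K_\gamma g$. Indeed, any locally uniform limit of translates $\zeta(\cdot+\tau_n)$, with $\tau_n\to+\infty$, is a bounded solution of $\dot y+\operatorname{Hess}(f)(q)y=g(+\infty)$. The only such solution is the constant $\operatorname{Hess}(f)(q)^{-1}g(+\infty)$. The argument at $-\infty$ is the same.

**Lemma 3.1.1.**

*There exists $\eta>0$ such that, for all small $\kappa$ and all $\gamma\in\mathcal G$, the system (5) has exactly one solution $(z,w)$ on $\mathbb R$ satisfying*
$$\sup_\tau\big(|z-\gamma|+\|w\|_2\big)\leq\eta\tag{9}$$
*and*
$$\int_{\mathbb R}\langle z-\gamma,\dot\gamma\rangle\,d\tau=0.\tag{10}$$
*For this solution, the supremum in (9) is at most $C\kappa^{1/3}$, and $(z,w)$ has limits in $\mathbb R^{d+1}\times E_2$ at $\pm\infty$.*

**Proof:** Put $\zeta:=z-\gamma$ and $R(\zeta):=\nabla f(\gamma+\zeta)-\nabla f(\gamma)-\operatorname{Hess}(f)(\gamma)\zeta$, so that
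$$\dot z+\nabla f(z)=L_\gamma\zeta+R(\zeta).$$
The solutions in question are precisely the fixed points, in the closed ball of radius $\eta\leq1$ of $C_b(\mathbb R,\mathbb R^{d+1}\times E_2)$, of
$$\mathcal S(\zeta,w):=\Big(K_\gamma\big[a_\kappa(\gamma+\zeta,w)-R(\zeta)\big],\ G_\kappa\big[b_\kappa(\gamma+\zeta,w)\big]\Big).$$
We have $R(0)=0$ and $|DR(\zeta)|\leq C|\zeta|$. By (8) and Lemmas 2.2.1 and 2.3.2, $\|\mathcal S(0)\|\leq C\kappa^{1/3}$, and the Lipschitz constant of $\mathcal S$ on this ball is at most $C(\eta+\kappa^{1/3})$. Choose $\eta$, and then $\kappa$, so small that this bound is at most $1/2$ and $\|\mathcal S(0)\|\leq\eta/2$. Then $\mathcal S$ is a contraction of the ball, and its fixed point has norm at most $2\|\mathcal S(0)\|$. Finally, $\mathcal S$ preserves the closed subset of functions having limits at $\pm\infty$, so the fixed point belongs to this subset. $\square$

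**3.2 - The maps $\Phi$ and $\hat\Phi$.** The solutions given by Lemma 3.1.1 satisfy $\|v\|_2\leq C\kappa^2$. Consequently $B(h)=\kappa(\operatorname{Id}+O(\kappa^2))$, and, by Lemma 2.3.3, they are smooth, convex flows of bounded type.

When $\gamma\equiv p$ is constant, conditions (9) and (10) are invariant under time translation. By uniqueness, the solution is then stationary. It is a convex hypersphere of mean curvature $F_\kappa$, which we denote by $\Phi(p)$.

When $\gamma\in W_{p,q}$, with index difference $1$, we denote the flow by $\hat\Phi(\gamma)$. This definition involves no choices. By uniqueness,
$$\hat\Phi(\gamma(\cdot+\sigma))=\hat\Phi(\gamma)(\cdot+\sigma),\tag{11}$$
where both sides are parametrised by slow time.

**Lemma 3.2.1.**

*For small $\kappa$, $\hat\Phi(\gamma)\in\mathcal W_{\Phi(p),\Phi(q)}$.*

**Proof:** By (5), $(\dot z,\dot w)$ has limits in $\mathbb R^{d+1}\times E_0$ at $\pm\infty$. These vanish, since $(z,w)$ is bounded. The limits of $(z,w)$ are thus stationary solutions of (5) lying within $\eta$ of $(p,0)$ and $(q,0)$. By uniqueness, they are $\Phi(p)$ and $\Phi(q)$. By Lemma 2.3.3 and interpolation, the convergence is smooth.

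All radii of curvature of the flow lie in $[\rho,2\rho]$, where $\rho:=2\kappa/3$. Hence $k_d\leq2k_1$, and the ball of curvature $\Lambda_{F_\kappa}k_1$ has some radius $r<\rho$. Since $B(h-r)>0$, the body is the Minkowski sum of a convex body and a ball of radius $r$. It therefore contains all of its inner tangent balls of that radius, and the flow is admissible. $\square$

**3.3 - Non-degeneracy.** The estimate which made $\mathcal S$ a contraction also inverts the linearised system.

**Lemma 3.3.1.**

*For small $\kappa$, the flow $\hat\Phi(\gamma)$ is non-degenerate, and the kernel of $\mathcal L$ is one-dimensional.*

**Proof:** Consider the linearisation of (5) about $\hat\Phi(\gamma)$, with bounded unknown $(X,\omega)$ and right-hand side $(g_1,g_2)\in C_b(\mathbb R,\mathbb R^{d+1}\times E_0)$. On the hyperplane $\int\langle X,\dot\gamma\rangle\,d\tau=0$, it is equivalent to
$$(\operatorname{Id}-\mathcal S')(X,\omega)=(K_\gamma g_1,G_\kappa g_2),$$
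where $\mathcal S'$ is obtained from $\mathcal S$ by replacing $a_\kappa$, $b_\kappa$ and $R$ with their derivatives. As before, $\|\mathcal S'\|\leq1/2$, so there is exactly one solution in this hyperplane. The linearised system is thus surjective with one-dimensional kernel. Now (5) differs from (2) only by constant linear changes of the unknown, the equation and the time variable. Hence
$$\mathcal L:C_b(\mathbb R,\mathfrak h_2)\cap C^1_b(\mathbb R,\mathfrak h_0)\to C_b(\mathbb R,\mathfrak h_0)$$
is also surjective with one-dimensional kernel.

It remains to change spaces. The operator $\mathcal L$ is uniformly parabolic, and its coefficients have bounded derivatives of all orders. By Schauder theory, its kernel is therefore the same in every $C^{k+2,\beta}_{\mathrm{par}}$. Let $g\in C^{k,\beta}_{\mathrm{par}}$. For a large constant $\mu$, the maximum principle and Schauder theory give $\varphi_1\in C^{k+2,\beta}_{\mathrm{par}}$ with $(\mathcal L+\mu)\varphi_1=g$. Since $\varphi_1\in C_b(\mathbb R,\mathfrak h_0)$, there is a bounded solution $\varphi_2$ of $\mathcal L\varphi_2=\mu\varphi_1$, and it lies in $C^{k+2,\beta}_{\mathrm{par}}$ by the interior Schauder estimates. Then $\mathcal L(\varphi_1+\varphi_2)=g$. $\square$

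## 4 - Concentration.

**4.1 - Trapping the shape.** We first control the unstable mode $\bar v$ in terms of the others.

**Lemma 4.1.1.**

*The shape of any convex eternal flow of bounded type with forcing term $F_\kappa$ satisfies, at all times,*
$$|\bar v|\leq\max_{S^d}|v^\circ|+C\kappa^2.$$

**Proof:** Fix $t_0$ and place the origin at the centre of the hypersphere at that time, so that $h(t_0,\cdot)=\kappa(1+v)$. Let $F_+$ and $F_-$ be the maximum and minimum of $F_\kappa$. Let $r_+(t)$ and $r_-(t)$ be the maximum and minimum of $h(t,\cdot)$. These functions are locally Lipschitz, and $r_+>0$. At a maximum of $h$ we have $0<B(h)\leq r_+\operatorname{Id}$, and at a minimum we have $B(h)\geq r_-\operatorname{Id}$. By (2), almost everywhere,
$$\frac{dr_+}{dt}\leq F_+-\frac1{r_+},\qquad\text{and}\qquad\frac{dr_-}{dt}\geq F_--\frac1{r_-}\quad\text{if }r_->0.$$
If $r_+(t_0)<1/F_+$, then $r_+$ reaches $0$ in finite time, although the flow is eternal. If $r_-(t_0)>1/F_-$, then $r_-$ tends to infinity, although the flow is of bounded type. So neither inequality holds. Since $1/F_\pm=\kappa(1+O(\kappa^2))$, it follows that $\max v\geq-C\kappa^2$ and $\min v\leq C\kappa^2$. The result follows upon writing $v=\bar v+v^\circ$. $\square$

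**Lemma 4.1.2, Trapping.**

*There exists $\delta>0$ with the following property for all small $\kappa$. If the shape of a convex eternal flow of bounded type with forcing term $F_\kappa$ satisfies $\limsup_{\tau\to-\infty}\|v\|_2<\delta$, then $\|v\|_2\leq C\kappa^2$ at all times.*

**Proof:** The function $M(\tau):=\sup_{\sigma\leq\tau}\|v(\sigma)\|_2$ is continuous, and is less than $\delta$ near $-\infty$. By (4),
$$\kappa^4\dot v-Av=-\Pi^\perp\big[Q(v)+\kappa^2f(z+\kappa\xi(v))\big].$$
Take $\delta$ so small that (3) holds for $\|v\|_2\leq\delta$, and suppose that $M(\tau)\leq\delta$. The right-hand side is then bounded in $E_0$ by $C(M(\tau)^2+\kappa^2)$ over $]-\infty,\tau]$. By the first part of Lemma 2.3.2, a bound of the same form holds there for $\|v^\circ\|_2$, and hence, by Lemma 4.1.1, for $|\bar v|$. Thus
$$M(\tau)\leq C_1\big(M(\tau)^2+\kappa^2\big),$$
with $C_1$ independent of $\delta$ and $\kappa$. Choose $\delta\leq1/(2C_1)$, and then $\kappa$ so that $2C_1\kappa^2<\delta$. Then $M(\tau)\leq\delta$ implies $M(\tau)\leq2C_1\kappa^2<\delta$. By continuity, $M$ never reaches $\delta$, and the result follows. $\square$

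**Remark:** Applied to stationary flows, Lemmas 4.1.2 and 3.1.1 show that $\Phi(p)$ is the only convex hypersphere of mean curvature $F_\kappa$ with $\|v\|_2<\delta$ and $|z-p|\leq\eta/2$. The hypersphere denoted by $\Phi(p)$ in [16] is Ye's perturbation of the sphere of radius $\kappa$ about $p$ (c.f. Section 5.3 there). Its shape tends to $0$ and its centre tends to $p$ as $\kappa\to0$, so the two definitions agree.

**4.2 - The path of the centre.** The next lemma is the usual argument which excludes broken trajectories, applied to approximate gradient lines.

**Lemma 4.2.1.**

*Suppose that $\operatorname{Index}(p)-\operatorname{Index}(q)=1$. Let $z_n:\mathbb R\to T^{d+1}$ be $C^1$ curves with limits at $\pm\infty$, such that*
$$\sup_\tau|\dot z_n+\nabla f(z_n)|\to0,\qquad z_n(-\infty)\to p,\qquad z_n(+\infty)\to q.$$
*After translations in time, a subsequence converges uniformly on $\mathbb R$ to an element of $W_{p,q}$.*

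**Proof:** By the Arzelà-Ascoli theorem, every sequence of translates of the $z_n$ subconverges locally uniformly to a gradient line. Suppose that $z_n(\alpha_n)$ tends to a critical point $c$, for some $\alpha_n\in[-\infty,\infty[$. We claim that one of the following holds.

(i) $\sup_{\tau\geq\alpha_n}\operatorname{dist}(z_n(\tau),c)\to0$, in which case $c=q$.

(ii) A subsequence of translates converges locally uniformly to a non-constant gradient line $\gamma$ starting at $c$.

Indeed, suppose that (i) fails. Then there is a small closed ball $U$ about $c$, containing no other critical point, such that, along a subsequence, $z_n$ reaches $\partial U$ at some first time after $\alpha_n$. Translate this time to $0$, and pass to a limit $\gamma$. Since $\gamma(0)\in\partial U$, this line is non-constant. Furthermore $\alpha_n\to-\infty$, for otherwise $\gamma$ would pass through $c$. Hence $\gamma(]-\infty,0])\subseteq U$, and $\gamma$ starts at $c$. This proves the claim.

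In case (ii), the point $c':=\gamma(+\infty)$ has lower index than $c$, and $z_n(\alpha_n')\to c'$ along the subsequence for suitable times $\alpha_n'$. The same alternative then applies to $c'$. By induction on the index,
$$\operatorname{Index}(c)\geq\operatorname{Index}(q),\quad\text{with equality only in case (i)}.\tag{12}$$

Now take $c=p$ and $\alpha_n=-\infty$. Since $p\neq q$, case (ii) holds, and $\operatorname{Index}(c')\leq\operatorname{Index}(q)$. Applying (12) to $c'$ gives $c'=q$, so that $\gamma\in W_{p,q}$. Choose $T_n\to\infty$ so slowly that $\sup_{|\tau|\leq T_n}\operatorname{dist}(z_n,\gamma)\to0$. Then $z_n(T_n)\to q$, and (12) gives $\sup_{\tau\geq T_n}\operatorname{dist}(z_n,q)\to0$. Reversing time and replacing $f$ with $-f$ likewise gives $\sup_{\tau\leq-T_n}\operatorname{dist}(z_n,p)\to0$. The convergence is therefore uniform on $\mathbb R$. $\square$

**4.3 - The correspondence.** We now prove the main result.

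**Proof of Theorem 1.2.1:** There are only finitely many pairs $(p,q)$, so we may fix one. By Lemmas 3.2.1 and 3.3.1, $\hat\Phi$ maps $W_{p,q}$ to non-degenerate elements of $\mathcal W_{\Phi(p),\Phi(q)}$. By (11), it intertwines time translations.

*Surjectivity.* Suppose that, for a sequence $\kappa_n\to0$, there are convex eternal flows from $\Phi(p)$ to $\Phi(q)$ which are not in the image of $\hat\Phi$. Let $z_n$ and $v_n=\kappa_n^{5/3}w_n$ be their centres and shapes. These flows are of bounded type, since they converge at both ends, and $\|v_n(-\infty)\|_2\leq C\kappa_n^2<\delta$. By Lemma 4.1.2,
$$\sup_\tau\|w_n\|_2\leq C\kappa_n^{1/3}.$$
Thus $(z_n,w_n)$ solves (5), and $|\dot z_n+\nabla f(z_n)|\leq C\kappa_n^{1/3}$ by Lemma 2.2.1. The end-points of $z_n$ are the centres of $\Phi(p)$ and $\Phi(q)$, which tend to $p$ and $q$. By Lemma 4.2.1, after translating in time, extracting a subsequence and choosing lifts, $z_n$ converges uniformly to some $\gamma\in W_{p,q}$.

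Write $\gamma_\sigma:=\gamma(\cdot+\sigma)$. The continuous functions
$$\psi_n(\sigma):=\int_{\mathbb R}\langle z_n-\gamma_\sigma,\dot\gamma_\sigma\rangle\,d\tau$$
converge uniformly to $\psi(\sigma):=\int\langle\gamma-\gamma_\sigma,\dot\gamma_\sigma\rangle\,d\tau$. Since $\psi(0)=0$ and $\psi'(0)=-\int|\dot\gamma|^2d\tau<0$, they have zeroes $\sigma_n\to0$. For large $n$, the pair $(z_n,w_n)$ satisfies (9) and (10) with respect to $\gamma_{\sigma_n}$. By Lemma 3.1.1, the flow is $\hat\Phi(\gamma_{\sigma_n})$, which is a contradiction. This proves the last assertion of the theorem. In particular, $\hat\Phi$ is onto, and every element of $\mathcal W_{\Phi(p),\Phi(q)}$ is non-degenerate.

*Injectivity.* Let $\gamma^1,\dots,\gamma^m$ represent the translation orbits in $W_{p,q}$. As $f$ strictly decreases along these lines, and as their images are disjoint, there exists $\epsilon>0$, independent of $\kappa$, such that $\operatorname{dist}(\gamma^j(\sigma),\gamma^i(0))<\epsilon$ implies $j=i$ and $|\sigma|\leq1$.

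Suppose that $\hat\Phi(\gamma^j_{\sigma_n})\to\hat\Phi(\gamma^i)$ locally uniformly. Comparing centres at time $0$ gives $\operatorname{dist}(\gamma^j(\sigma_n),\gamma^i(0))\leq C\kappa^{1/3}<\epsilon$ for large $n$. Hence $j=i$ and $|\sigma_n|\leq1$. By (11), every limit point of $(\sigma_n)$ is a period of $\hat\Phi(\gamma^i)$. This flow has distinct end-points, so $\sigma_n\to0$. It follows that $\hat\Phi$ is injective, and that its inverse is continuous for the topology of local convergence.

*Smoothness.* Let $h$ be the support function of $\hat\Phi(\gamma)$. By Lemma 3.3.1 and the implicit function theorem, the solutions of (2) near $h$ in $C^{2,\beta}_{\mathrm{par}}$ form a one-dimensional manifold. This defines the smooth structure of $\mathcal W_{\Phi(p),\Phi(q)}$. Since all derivatives of $h$ are bounded, its time translates form a smooth curve in this manifold, with velocity $\partial_th\neq0$. Time translations therefore give local parametrisations of $\mathcal W_{\Phi(p),\Phi(q)}$, just as they do of $W_{p,q}$. By (11), $\hat\Phi$ is a local diffeomorphism. Being bijective, it is a diffeomorphism. $\square$

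## A - Bibliography.

[1] Alexander S., Locally convex hypersurfaces of negatively curved spaces, *Proc. Amer. Math. Soc.*, **64**, (1977), 321–325

[2] Alikakos N. D., Freire A., The normalized mean curvature flow for a small bubble in a Riemannian manifold, *J. Diff. Geom.*, **64**, (2003), 247–303

[3] Andrews B., Contraction of convex hypersurfaces in Euclidean space, *Calc. Var. Partial Differential Equations*, **2**, (1994), 151–171

[4] Andrews B., Non-collapsing in mean-convex mean curvature flow, *Geom. Topol.*, **16**, (2012), 1413–1418

[5] Chenn I., Fournodavlos G., Sigal I. M., The effective dynamics of the volume preserving mean curvature flow, *J. Stat. Phys.*, **172**, (2018), 458–476

[6] Da Prato G., Grisvard P., Équations d'évolution abstraites non linéaires de type parabolique, *Ann. Mat. Pura Appl.*, **120**, (1979), 329–396

[7] Escher J., Simonett G., The volume preserving mean curvature flow near spheres, *Proc. Amer. Math. Soc.*, **126**, (1998), 2789–2796

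[8] Hamilton R. S., Convex hypersurfaces with pinched second fundamental form, *Comm. Anal. Geom.*, **2**, (1994), 167–172

[9] Krylov N. V., *Lectures on elliptic and parabolic equations in Hölder spaces*, Graduate Studies in Mathematics, **12**, American Mathematical Society, (1996)

[10] Palmer K. J., Exponential dichotomies and transversal homoclinic points, *J. Differential Equations*, **55**, (1984), 225–256

[11] Schneider R., *Convex bodies: the Brunn-Minkowski theory*, second edition, Cambridge University Press, (2014)

[12] Schwarz M., *Morse homology*, Progress in Mathematics, **111**, Birkhäuser, (1993)

[13] Shao Y., Simonett G., Continuous maximal regularity on uniformly regular Riemannian manifolds, *J. Evol. Equ.*, **14**, (2014), 211–248

[14] Smith G., Constant curvature hypersurfaces and the Euler characteristic, arXiv:1103.3235

[15] Smith G., Eternal forced mean curvature flows II - Existence, arXiv:1508.05688

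[16] Smith G., Eternal forced mean curvature flows III - Morse homology, arXiv:1601.03437

[17] Ye R., Foliation by constant mean curvature spheres, *Pacific J. Math.*, **147**, (1991), 381–396
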